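\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}\,}
\def\P{{\mathbb P}}
\def\sL{{\cal L}}
\def\sX{{\cal X}}
\def\sG{{\cal G}}
\def\sI{{\cal I}}
\def\sW{{\cal W}}
\def\lam{\lambda}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\ol{\overline}
\def\wt{\widetilde}
\def\norm#1{\Vert #1\Vert}
\def\angel#1{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp Conditions for Uniqueness in Law for Parabolic SPDEs and Infinite-dimensional SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider the equation
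$$\frac{\partial u}{\partial t}=\tfrac12\frac{\partial^2u}{\partial x^2}+A(u(\cdot,t))\,\dot W$$
on $[0,1]$, where $\dot W$ is space-time white noise and the nonlocal coefficient $A$ is continuous and lies between two positive constants. Bass and Perkins proved uniqueness in law when $A$ is H\"older continuous of order $\al$ in the $k$th Fourier direction with constant $O(k^{-\beta})$, provided that $\al>1/2$, that $\al+\beta>9/2$, and that $A(u)$ is sufficiently smooth in space. We show that $\al+\beta>1$ is enough, for every $\al\in(0,1]$ and with no smoothness in space, and that uniqueness can fail whenever $\al+\beta\le1$. We also find the critical value of $\al+\beta$ in their theorem on infinite systems of SDEs, and remove its Toeplitz hypothesis.
\end{abstract}

\section{Introduction}

We ask how regular the coefficient $A$ must be for the stochastic partial differential equation (SPDE)
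\begin{equation}\label{spde}
\frac{\partial u}{\partial t}(x,t)=\tfrac12\frac{\partial^2u}{\partial x^2}(x,t)+A(u_t)(x)\,\dot W_{x,t},\qquad x\in[0,1],\ t\ge0,
\end{equation}
to determine the law of its solution. Here $u_t=u(\cdot,t)$, the noise is white in space and time, the boundary conditions are of Neumann type, and $A:C[0,1]\to C[0,1]$ lies between two positive constants. The value $A(u)(x)$ may depend on the whole function $u$. Put $e_1\equiv1$ and $e_k(x)=\sqrt2\cos((k-1)\pi x)$ for $k\ge2$. The coordinates $X^k_t=\angel{u_t,e_k}$ form a process in $\ell^2$ with generator
\begin{equation}\label{gen}
\sL f(x)=\tfrac12\sum_{i,j=1}^\infty a_{ij}(x)D_{ij}f(x)-\sum_{i=1}^\infty\lam_ix_iD_if(x),
\end{equation}
where, identifying a function with its sequence of coordinates,
\begin{equation}\label{adef}
\lam_k=\tfrac12\pi^2(k-1)^2,\qquad a_{ij}(u)=\int_0^1A(u)(y)^2e_i(y)e_j(y)\,dy.
\end{equation}

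In finite dimensions, continuity and uniform ellipticity of $a$ imply uniqueness \cite{SV}. The infinite-dimensional results of Zambotti \cite{Zamb} and of Athreya, Bass, Gordina and Perkins \cite{ABGP} require $a$ to differ from a constant by a trace class or summable perturbation, and this excludes \eqref{adef}. Bass and Perkins \cite{BP} obtained a theorem which does apply to \eqref{spde}. Their main hypothesis is
\begin{equation}\label{Ahold}
\norm{A(u+he_k)-A(u)}_2\le\kappa|h|^\al k^{-\beta},\qquad u\in C[0,1],\ h\in\R,\ k\ge1,
\end{equation}
with $\al>1/2$ and $\al+\beta>9/2$. They also need smoothness in space, in the form
\begin{equation}\label{Adecay}
|\angel{A(u)^2,e_k}|\le\kappa k^{-\gamma},\qquad u\in C[0,1],\ k\ge1,
\end{equation}
with $\gamma>2\al/(2\al-1)$, and a further lower bound on $\beta$ in terms of $\gamma$. They ask whether $\gamma$ can be eliminated and whether the restriction $\al>1/2$ is necessary.

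Later, Han \cite{Han1} used generalized couplings to treat nondegenerate coefficients that are H\"older continuous of order greater than $3/4$ in the $L^2$ norm. More is known for pointwise coefficients $A(u)(x)=g(u(x))$. If $g$ may vanish, the critical exponent is $3/4$, by Mytnik and Perkins \cite{MP} and Mueller, Mytnik and Perkins \cite{MMP}. For nondegenerate $g$, on the circle, Han proved uniqueness in law for exponents above $2/3$ in \cite{Han2} and for all positive exponents in \cite{Han3}. The last result relies on spatial cancellations in the pointwise model. It does not apply to nonlocal coefficients, and it is not contained in our results.

We show that under \eqref{Ahold} the exact condition for uniqueness in law is
$$\al+\beta>1.$$
Every $\al\in(0,1]$ is allowed and \eqref{Adecay} is not needed. If $\al+\beta\le1$, uniqueness can fail even when each $A(u)$ is constant in space. Both statements follow from a series test for general moduli of continuity, Theorem~\ref{main}. The theorem of \cite{BP} on systems of SDEs imposes its H\"older condition on each entry $a_{ij}$ separately. In that setting the off-diagonal decay exponent $\gamma$ does matter: the critical value of $\al+\beta$ is $1+1/(4\gamma-2)$, whether or not $a$ is Toeplitz. This is Theorem~\ref{entry}.

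The proof does not use the mixtures of Gaussian densities of \cite{BP}. We split off an independent Gaussian part of the noise in the high modes only, and average the coefficient over that part. Several ingredients have precedents. Splitting a constant off a nondegenerate covariance is familiar from coupling arguments \cite{PW,Han2}. In \cite{Han3} the coefficient is also replaced by a Gaussian average and paired with centered second derivative weights. Freezing only some of the variables is the idea behind partial Schauder estimates; see Dong and Kim \cite{DK}. Hilbert--Schmidt bounds on second derivatives of Gaussian averages go back to Gross \cite{Gross}. The point here is to use a different splitting for each block of the Hessian. Our counterexamples are close in spirit to the construction of nonunique $g$-measures by Bramson and Kalikow \cite{BK}.

Some questions remain. Theorem~\ref{main} is exact for H\"older moduli, but its sufficient condition contains a Dini integral, which we have not been able to remove. We do not settle the cases of equality in Theorem~\ref{entry}, or whether part (b) of that theorem extends to $\al\le1/2$. Theorem~\ref{wass}, on Wasserstein norms, identifies the critical exponent only for coefficients that are smooth in space.

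The results are stated in Section~\ref{S:main} and the argument is outlined in Section~\ref{S:over}. Section~\ref{S:gauss} records some Gaussian inequalities. Sections~\ref{S:second} and~\ref{S:est} bound the Hessian for finite-dimensional approximations, and Sections~\ref{S:uniq} and~\ref{S:spde} deduce uniqueness for SDEs and SPDEs. The counterexamples are in Section~\ref{S:counter}, and existence is treated in the Appendix. The letter $c$ denotes a finite positive constant whose value may change from line to line.

\section{Main results}\label{S:main}

We write $|\cdot|$ for the norm of $\ell^2$, and $e_k$ also for its $k$th unit vector. The norms of $L^2[0,1]$ and $L^p(\P)$ are $\norm{\cdot}_2$ and $\norm{\cdot}_{L^p}$. In results about \eqref{gen}, $\{\lam_k\}$ is any sequence such that, for some $\kappa_\lam>0$,
\begin{equation}\label{lam}
\kappa_\lam(k-1)^2\le\lam_k\le\kappa_\lam^{-1}k^2,\qquad k\ge1.
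\end{equation}
A map $a$ from $\ell^2$ to the symmetric operators on $\ell^2$ is \emph{admissible} if each entry $a_{ij}$ is continuous and, for some $0<\Lambda_0\le\Lambda_1<\infty$,
\begin{equation}\label{ell}
\Lambda_0I\le a(x)\le\Lambda_1I\qquad\hbox{for all }x.
\end{equation}
Continuity has to be assumed, because conditions on one coordinate at a time say nothing about functions of the tail of $x$. In \cite{BP} it is implicit in the proof of Lemma~8.1.

A solution of the martingale problem for $\sL$ started at $x$ is a law on $C(\R_+,\ell^2)$ under which $X_0=x$ and $f(X_t)-\int_0^t\sL f(X_s)\,ds$ is a martingale whenever $f$ is a $C_b^2$ function of finitely many coordinates. Equivalently, $X_0=x$ and
\begin{equation}\label{ito}
dX^k_t=-\lam_kX^k_t\,dt+dM^k_t,\qquad d\angel{M^i,M^j}_t=\Gamma_{ij}(t)\,dt,
\end{equation}
where the $M^k$ are continuous martingales and $\Gamma(t)=a(X_t)$. The problem is \emph{well posed} if there is exactly one solution for each $x$.

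A map $A:C[0,1]\to C[0,1]$ is \emph{admissible} if $A(u)(x)$ lies between two positive constants and $\norm{A(u_n)-A(u)}_2\to0$ whenever $u_n\to u$ uniformly. Both properties are assumed in \cite{BP}. A solution of \eqref{spde} is a continuous adapted $C[0,1]$-valued process, on some filtered space carrying a white noise, such that
\begin{equation}\label{weak}
\angel{u_t,\vp}=\angel{u_0,\vp}+\tfrac12\int_0^t\angel{u_s,\vp''}\,ds+\int_0^t\!\!\int_0^1\vp(x)A(u_s)(x)\,dW_{x,s}
\end{equation}
for all $\vp\in C^2[0,1]$ with $\vp'(0)=\vp'(1)=0$. We call \eqref{spde} \emph{well posed} if for each $u_0\in C[0,1]$ a solution exists and its law on $C(\R_+,C[0,1])$ is unique.

A \emph{modulus} is a continuous, nondecreasing, concave function on $[0,\infty)$ which vanishes at $0$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $\omega_1\ge\omega_2\ge\cdots$ be moduli.

\noindent{\rm(a)} Suppose that
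\begin{equation}\label{dini}
\sum_{k=1}^\infty\int_0^{1/k}\frac{\omega_k(r)}{r}\,dr<\infty.
\end{equation}
Then \eqref{spde} is well posed for every admissible $A$ such that
\begin{equation}\label{Amod}
\norm{A(u+he_k)-A(u)}_2\le\omega_k(|h|)\qquad\hbox{for all }u,h,k.
\end{equation}
The martingale problem for $\sL$ is well posed for every admissible $a$ whose rows $x\mapsto a(x)e_i$ are continuous as maps into $\ell^2$ and satisfy
\begin{equation}\label{amod}
|a(x+he_k)e_i-a(x)e_i|\le\omega_k(|h|)\qquad\hbox{for all }x,h,i,k.
\end{equation}

\noindent{\rm(b)} Suppose that $\sum_k\omega_k(1/k)=\infty$. Then there is a continuous $g:\ell^2\to[1,2]$ such that $a=gI$ satisfies \eqref{amod} and the martingale problem started at $0$ has more than one solution. If the $\lam_k$ are as in \eqref{adef}, then $A(u)\equiv\sqrt{g(u)}$ satisfies \eqref{Amod} and uniqueness in law fails for \eqref{spde} with $u_0=0$.
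\end{theorem}

For $\omega_k(r)=w_kr^\al$ with $w_k$ nonincreasing, the two parts are complementary and the criterion is $\sum_kw_kk^{-\al}<\infty$. Taking $w_k=\kappa k^{-\beta}$ gives the sharp form of \cite[Theorem~2.3]{BP}.

\begin{corollary}\label{holder}
Let $\al\in(0,1]$, $\beta\ge0$ and $\kappa>0$. Equation \eqref{spde} is well posed for every admissible $A$ satisfying \eqref{Ahold} if and only if $\al+\beta>1$.
\end{corollary}

For example, let $\ol u$ be the even $2$-periodic extension of $u$, let $\phi_1,\dots,\phi_n$ be smooth with compact support, and put
$$A(u)(x)=f(x,\phi_1*\ol u(x),\dots,\phi_n*\ol u(x)).$$
Suppose $f$ is continuous, lies between two positive constants, and is H\"older continuous of any order in its last $n$ variables, uniformly in $x$. Then \eqref{Ahold} holds for all $\beta$, so \eqref{spde} is well posed.

We next consider the entrywise conditions of \cite[Theorem~2.1]{BP}, namely
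\begin{align}
|a_{ij}(x+he_k)-a_{ij}(x)|&\le\kappa|h|^\al k^{-\beta},\label{ahold}\\
|a_{ij}(x)|&\le\kappa(1+|i-j|)^{-\gamma},\label{adecay}
\end{align}
for some $\kappa$ and all $x,h,i,j,k$. That theorem requires $\al>1/2$, $\al+\beta>9/2$ and $\gamma>2\al/(2\al-1)$, and that $a$ be Toeplitz.

\begin{theorem}\label{entry}
Let $\al\in(0,1]$, $\beta\ge0$ and $\gamma>1$.

\noindent{\rm(a)} If $\al+\beta>1+\frac1{4\gamma-2}$, the martingale problem is well posed for every admissible $a$ satisfying \eqref{ahold} and \eqref{adecay}.

\noindent{\rm(b)} If $\al>\frac12$ and $\al+\beta>\frac32$, it is well posed for every admissible $a$ satisfying \eqref{ahold}.

\noindent{\rm(c)} If $\al+\beta<1+\frac1{4\gamma-2}$, there is an admissible Toeplitz $a$ satisfying \eqref{ahold} and \eqref{adecay} for which the martingale problem started at $0$ has more than one solution.
\end{theorem}

Letting $\gamma\downarrow1$ in (c) shows that the number $3/2$ in (b) cannot be lowered.

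Finally, for $\ol\beta>0$ let $C^{\ol\beta}_{per}$ consist of the functions $\vp$ on $[0,1]$ with $\ol\vp\in C^{\ol\beta}(\R)$, and set
$$d_{\ol\beta}(u,v)=\sup\{|\angel{u-v,\vp}|:\vp\in C^{\ol\beta}_{per},\ \norm{\vp}_{C^{\ol\beta}}\le1\}.$$
Theorem~2.4 of \cite{BP} concerns coefficients with
\begin{equation}\label{Awass}
\norm{A(u)-A(v)}_2\le\kappa\,d_{\ol\beta}(u,v)^\al,\qquad u,v\in C[0,1].
\end{equation}
It requires $\al>1/2$, $\al(\ol\beta+1)>9/2$, and smoothness in space.

\begin{theorem}\label{wass}
Let $\al\in(0,1]$, $\ol\beta>0$ and $\gamma>1$.

\noindent{\rm(a)} If $\al(\ol\beta+\frac12)>\frac12$, then \eqref{spde} is well posed for every admissible $A$ satisfying \eqref{Awass}.

\noindent{\rm(b)} If $\al(\ol\beta+1)>\frac12+\frac1{4\gamma-2}$, it is well posed for every admissible $A$ satisfying \eqref{Awass} and \eqref{Adecay}.

\noindent{\rm(c)} If $\al(\ol\beta+1)<\frac12$, there is an admissible $A$ satisfying \eqref{Awass}, with each $A(u)$ constant in space, for which uniqueness in law fails with $u_0=0$.
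\end{theorem}

\section{Overview of proof}\label{S:over}

Let $v$ solve the backward Kolmogorov equation for a smooth $K$-dimensional approximation to $a$. If $D^2v$ is bounded in a norm of trace type, uniformly in $K$, then It\^o's formula shows that every solution of the martingale problem is the limit of the approximating diffusions.

Suppose first that we freeze the coefficient in all variables. At time $t$ about $N=t^{-1/2}$ modes still remember their initial values. Passing from the Hilbert--Schmidt norm to the trace norm then costs $\sqrt N=t^{-1/4}$. The motion of the lowest modes has meanwhile changed $a$ by $t^{\al/2}$. This leads to the restriction $\al>1/2$, however large $\beta$ is.

The cost comes from the high modes and the oscillation from the low ones, and the two can be kept apart. Since $D^2v$ is symmetric, it is enough to bound $D_{ij}v$ for $N\le i<2N$ and $j\ge N$, for each dyadic $N$. For these entries we need only freeze the modes $k\ge N$. We do so by means of an independent Ornstein--Uhlenbeck process $G$ living on those modes. The coordinates of $G$ are independent and of size at most $1/k$, so by the Efron--Stein inequality they move $a$ by
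$$\Big(\sum_{k\ge N}k^{-2\al-2\beta}\Big)^{1/2}\approx N^{1/2-\al-\beta}.$$
After multiplying by $\sqrt N$ we are left with $N^{1-\al-\beta}$, which is summable over dyadic $N$ exactly when $\al+\beta>1$.

For the converse, note that a weighted average of $2\lam_k(X^k_t)^2$ over many high modes measures the recent value of the diffusion coefficient accurately. If $\sum_k\omega_k(1/k)=\infty$, there are infinitely many disjoint groups of modes, each of which is allowed to detect a small increase in the coefficient and respond with one twice as large. In one solution no group responds. In another, a signal arrives from infinitely high frequencies at time $0$ and is passed from each group to the one below it.

\section{Some Gaussian inequalities}\label{S:gauss}

\begin{lemma}\label{bessel}
Let $H$ be a finite set. Let $G=(G_k)_{k\in H}$ have independent centered normal coordinates with variances $\sigma_k^2>0$, and let $Y$ be independent of $G$. If $F$ is bounded and measurable, then $\Phi(h)=\E F(Y,G+h)$ is smooth on $\R^H$ and
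$$\sum_{i,j\in H}\sigma_i^2\sigma_j^2\,|D_{ij}\Phi(0)|^2\le2\,\E F(Y,G)^2.$$
\end{lemma}

\begin{proof}
Put $\xi_k=G_k/\sigma_k$. Differentiating the Gaussian density gives
$$\sigma_i\sigma_jD_{ij}\Phi(0)=\E[(\xi_i\xi_j-1_{(i=j)})F(Y,G)].$$
The variables $\xi_i\xi_j$, $i<j$, and $(\xi_i^2-1)/\sqrt2$ are orthonormal, so the result is Bessel's inequality.
\end{proof}

For $m\ge0$ let $B_m=\{k:2^m\le k<2^{m+1}\}$. Let $\sG_m(t)$ be the class of random sequences $G$ with independent centered normal coordinates, only finitely many of them nonzero, such that
$$G_k=0\ \hbox{ for }k<2^m,\qquad \E G_k^2\le t\wedge k^{-2}\ \hbox{ for all }k.$$

\begin{lemma}\label{ES}
Let $F$ be a map from the finitely supported sequences to a separable Hilbert space. Suppose $\norm{F(x+he_k)-F(x)}\le\omega_k(|h|)$, where the $\omega_k$ are moduli. Then for $G\in\sG_m(t)$,
$$\E\norm{F(G)-\E F(G)}^2\le2\sum_{k\ge2^m}\omega_k(\sqrt t\wedge k^{-1})^2.$$
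\end{lemma}

\begin{proof}
Let $G'$ be an independent copy of $G$, and let $G^{(k)}$ be $G$ with $G_k$ replaced by $G_k'$. The Efron--Stein inequality \cite[Theorem~3.1]{BLM}, applied to each component of $F$, bounds the left side by $\frac12\sum_k\E\norm{F(G)-F(G^{(k)})}^2$. With $r=\sqrt t\wedge k^{-1}$, concavity gives $\omega_k(z)^2\le(1+z^2/r^2)\,\omega_k(r)^2$. Hence $\E\omega_k(|G_k-G_k'|)^2\le3\omega_k(r)^2$.
\end{proof}

\begin{lemma}\label{conc}
Let $\xi$ be standard normal in $\R^d$ and let $\al\in(0,1]$. If $F:\R^d\to\R$ satisfies $|F(z)-F(z')|\le|z-z'|^\al$, then $\Var F(\xi)\le4$.
\end{lemma}

\begin{proof}
The function $F_1(z)=\inf_{z'}(F(z')+|z-z'|)$ is $1$-Lipschitz, and $0\le F-F_1\le\sup_{r\ge0}(r^\al-r)\le1$. By the Gaussian Poincar\'e inequality \cite[Theorem~3.20]{BLM}, $\Var F_1(\xi)\le1$.
\end{proof}

\section{A second derivative estimate}\label{S:second}

Fix $K$. Let $b$ be a symmetric $K\times K$ matrix-valued function on $\R^K$ which satisfies \eqref{ell} and has bounded derivatives of all orders. Let $f\in C_b^\infty(\R^K)$. By the classical theory of SDEs with smooth coefficients \cite[Chapter~5]{Fr}, there is a bounded $v\in C^{1,2}([0,1]\times\R^K)$, with bounded first and second derivatives in $x$, such that
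\begin{equation}\label{kolm}
\frac{\partial v}{\partial T}=\tfrac12\sum_{i,j\le K}b_{ij}(x)D_{ij}v-\sum_{i\le K}\lam_ix_iD_iv,\qquad v(0,\cdot)=f.
\end{equation}
We need bounds on $D^2v$ which depend neither on $K$ nor on the derivatives of $b$. For a matrix $C$ and a set $R$ of pairs of indices, write $|C|_R=(\sum_{(i,j)\in R}C_{ij}^2)^{1/2}$. Finite matrices and vectors are extended by zeros.

By \eqref{lam} we can fix $\nu\in(0,\Lambda_0/2]$, depending only on $\Lambda_0$ and $\kappa_\lam$, such that
$$\sigma_k(t)^2\equiv\nu\int_0^te^{-2\lam_ks}\,ds\le t\wedge k^{-2},\qquad t\le1,\ k\ge1.$$
Given $m$ with $2^m\le K$, let $H=\{2^m,\dots,K\}$ and let $W$ be a Brownian motion in $\R^K$. Define
$$G^k_t=1_{(k\in H)}\sqrt\nu\int_0^te^{-\lam_k(t-s)}\,dW^k_s,\qquad \ol b(t,y)=\E b(y+G_t).$$
Thus $G_t\in\sG_m(t)$. For $0<t\le T\le1$ put
\begin{equation}\label{Fdef}
F_t(y,z)=\tfrac12\sum_{i,j\le K}[b_{ij}(y+z)-\ol b_{ij}(t,y)]\,D_{ij}v(T-t,y+z).
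\end{equation}

\begin{proposition}\label{second}
Let $n\ge m$ and $R\subset[2^m,\infty)\times[2^n,\infty)$. There is a constant $c_1$, depending only on $\Lambda_0$ and $\kappa_\lam$, such that for all $x\in\R^K$ and $T\in(0,1]$,
$$|D^2v(T,x)|_R\le\sup_y|D^2f(y)|_R+c_1\int_0^T\frac{\sup_y\norm{F_t(y,G_t)}_{L^2}}{t(1+4^nt)}\,dt.$$
\end{proposition}

\begin{proof}
Let $I_H$ be the projection onto the coordinates in $H$. The matrix $\ol b(t,y)-\nu I_H$ is at least $(\Lambda_0/2)I$, so its square root is bounded and Lipschitz in $y$. Let $W'$ be a Brownian motion independent of $W$, and let $Y$ be the strong solution of
$$dY^k_t=-\lam_kY^k_t\,dt+\big([\,\ol b(t,Y_t)-\nu I_H]^{1/2}\,dW'_t\big)_k,\qquad Y_0=x.$$
Then $Y$ is independent of $G$. Let $E(t)$ be the diagonal matrix with entries $e^{-\lam_kt}$, and for $h\in\R^H$ put
$$X^h_t=Y_t+G_t+E(t)h.$$
Note that $Y$ and $G$ do not depend on $h$. The process $X^h$ satisfies \eqref{ito} in $\R^K$ with $\Gamma(t)=\ol b(t,Y_t)$. It\^o's formula for $v(T-t,X^h_t)$ and \eqref{kolm} give, for $0<\eps<T$,
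\begin{equation}\label{rep}
\E v(T-\eps,X^h_\eps)=\E f(X^h_T)+\int_\eps^T\Phi_t(h)\,dt,\qquad \Phi_t(h)=\E F_t(Y_t,G_t+E(t)h).
\end{equation}

Jensen's inequality shows that
$$\frac{e^{-\lam_kt}}{\sigma_k(t)}=\Big(\nu\int_0^te^{2\lam_ks}\,ds\Big)^{-1/2}\le\frac{e^{-\lam_kt/2}}{\sqrt{\nu t}},$$
and \eqref{lam} shows that $e^{-\lam_jt/2}\le c(1+4^nt)^{-1}$ for $j\ge2^n$ and $t\le1$. By Lemma~\ref{bessel} and the chain rule,
\begin{equation}\label{Phi}
|D^2\Phi_t(0)|_R\le\frac{c_1\norm{F_t(Y_t,G_t)}_{L^2}}{t(1+4^nt)}\le\frac{c_1\sup_y\norm{F_t(y,G_t)}_{L^2}}{t(1+4^nt)}.
\end{equation}

The derivatives of $\Phi_t$ of any given order are bounded uniformly in $t\in[\eps,T]$. We may therefore differentiate \eqref{rep} twice at $h=0$ to obtain
$$\big|E(\eps)\,\E[D^2v(T-\eps,X^0_\eps)]\,E(\eps)\big|_R\le\sup_y|D^2f(y)|_R+\int_\eps^T|D^2\Phi_t(0)|_R\,dt.$$
Since $D^2v$ is bounded and continuous, the left side tends to $|D^2v(T,x)|_R$ as $\eps\to0$. Now use \eqref{Phi}.
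\end{proof}

\section{Main estimate}\label{S:est}

To treat SDEs and SPDEs together, let $\sX$ be either $\ell^2$ or $C[0,1]$, the latter regarded as a subset of $\ell^2$ but given the supremum norm. Let $a$ be defined on $\sX$, satisfy \eqref{ell}, and have continuous entries. Set
$$V_m(t)=\sup_{i,y,G}\Big(\sum_j\Var a_{ij}(y+G)\Big)^{1/2},\qquad U_m(t)=\sup_{i,j,y,G}\big(\Var a_{ij}(y+G)\big)^{1/2},$$
where $y$ ranges over the finitely supported sequences and $G$ over $\sG_m(t)$. We assume one of the following.

\begin{description}
\item[(H1)] Each row $x\mapsto a(x)e_i$ is continuous from $\sX$ to $\ell^2$, and
$$\sum_{m\ge0}2^{m/2}\int_0^1\frac{V_m(t)}{t(1+4^mt)}\,dt<\infty.$$
\item[(H2)] $\displaystyle\sum_{0\le m\le n}2^{(m+n)/2}\int_0^1\frac{U_m(t)}{t(1+4^nt)}\,dt<\infty.$
\end{description}

We cover $\{(i,j):i\le j\}$ by rectangles $R$. Each carries a weight $q_R$ and indices $m(R)\le n(R)$, as follows.
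\begin{itemize}
\item Under (H1), take $R=B_m\times[2^m,\infty)$ for $m\ge0$, with $q_R=2^{m/2}$ and $m(R)=n(R)=m$. Put $O_m=V_m$.
\item Under (H2), take $R=B_m\times B_n$ for $m\le n$, with $q_R=2^{(m+n)/2}$, $m(R)=m$ and $n(R)=n$. Put $O_m=U_m$.
\end{itemize}
In both cases, for every $R$, every $m$ and every $G\in\sG_m(t)$,
\begin{equation}\label{rect}
|a(x)|_R\le\Lambda_1q_R,\qquad \Big(\sum_{(i,j)\in R}\Var a_{ij}(y+G)\Big)^{1/2}\le q_RO_m(t).
\end{equation}
The hypothesis says that $\Psi=\sum_R\Psi_R$ is integrable on $(0,1)$, where
$$\Psi_R(t)=\frac{c_1q_RO_{m(R)}(t)}{t(1+4^{n(R)}t)}.$$

We now define the approximations. Let $(\rho_Kx)_k=(1-\frac{k-1}K)^+x_k$. Then $\rho_Kx\to x$ in $\sX$; for $\sX=C[0,1]$ this is Fej\'er's theorem. Let $\psi_K$ be a smooth probability density on $\R^K$ with compact support, on which $\norm{\rho_Kz}_\sX\le1/K$. Put
$$a^K(x)=\int_{\R^K}a(\rho_K(x+z))\,\psi_K(z)\,dz,\qquad x\in\sX.$$
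This matrix satisfies \eqref{ell} and depends only on $x_1,\dots,x_K$. It also satisfies \eqref{rect}, by Minkowski's inequality and because $\rho_K$ maps $\sG_m(t)$ into itself. The continuity assumptions give
\begin{equation}\label{conv}
\lim_{K\to\infty}|a^K(x)-a(x)|_R=0\qquad\hbox{for each }x\in\sX\hbox{ and each }R.
\end{equation}

Fix a $C_b^\infty$ function $f$ of the first $k_0$ coordinates. For $K\ge k_0$ let $v_K$ be the solution of \eqref{kolm} with $b=(a^K_{ij})_{i,j\le K}$.

\begin{theorem}\label{mainest}
Assume {\rm(H1)} or {\rm(H2)}. There are numbers $\eps_R$ with $\sum_R\eps_R<\infty$ such that
$$q_R\,|D^2v_K(T,x)|_R\le\eps_R$$
for all $R$, all $K\ge k_0$, all $T\le1$ and all $x\in\R^K$.
\end{theorem}

\begin{proof}
Fix $K$. Put $\Delta_R(T)=q_R\sup_x|D^2v_K(T,x)|_R$ and $\Delta(T)=\sum_R\Delta_R(T)$. Only finitely many rectangles meet $[1,K]^2$, so $\Delta$ is bounded on $[0,1]$. The numbers $\Delta_R(0)$ are determined by $f$ and do not depend on $K$.

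By symmetry and Cauchy--Schwarz, the function in \eqref{Fdef} satisfies
$$|F_t(y,G_t)|\le\sum_Rq_R^{-1}\,|b(y+G_t)-\ol b(t,y)|_R\,\Delta_R(T-t).$$
Since $G_t\in\sG_m(t)$, \eqref{rect} for $a^K$ gives $\norm{F_t(y,G_t)}_{L^2}\le O_m(t)\Delta(T-t)$. Proposition~\ref{second}, with $m=m(R)$ and $n=n(R)$, now yields
\begin{equation}\label{volt}
\Delta_R(T)\le\Delta_R(0)+\int_0^T\Psi_R(t)\Delta(T-t)\,dt.
\end{equation}
(If $2^{m(R)}>K$, the left side is zero.)

Choose $\theta>0$ with $\int_0^1e^{-\theta t}\Psi(t)\,dt\le1/2$, and let $\Delta^*=\sup_{T\le1}e^{-\theta T}\Delta(T)$. Summing \eqref{volt} over $R$ gives $\Delta^*\le\Delta(0)+\Delta^*/2$. Hence $\Delta(T)\le2e^\theta\Delta(0)$ for $T\le1$. Returning to \eqref{volt}, we may take $\eps_R=\Delta_R(0)+2e^\theta\Delta(0)\int_0^1\Psi_R(t)\,dt$.
\end{proof}

\section{Uniqueness}\label{S:uniq}

\begin{theorem}\label{crit}
Assume {\rm(H1)} or {\rm(H2)}. For each $x\in\sX$ there is at most one law on $C(\R_+,\sX)$ under which $X_0=x$ and \eqref{ito} holds with $\Gamma(t)=a(X_t)$.
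\end{theorem}

\begin{proof}
Take any such law, and let $f$ and $v_K$ be as above. Let $s\ge0$ and $T\le1$, and let $\zeta$ be a functional of the path up to time $s$ with $|\zeta|\le1$. By It\^o's formula and \eqref{kolm},
$$\E\zeta\,[f(X_{s+T})-v_K(T,X_s)]=\tfrac12\,\E\zeta\int_0^T\sum_{i,j\le K}(a_{ij}-a^K_{ij})(X_{s+t})\,D_{ij}v_K(T-t,X_{s+t})\,dt.$$
By Theorem~\ref{mainest}, the absolute value of the right side is at most
$$\sum_R\eps_R\int_0^T\E\big[q_R^{-1}|a(X_{s+t})-a^K(X_{s+t})|_R\big]\,dt.$$
The expression in brackets is at most $2\Lambda_1$ and tends to $0$ by \eqref{conv}. Dominated convergence gives
$$\E[\zeta f(X_{s+T})]=\lim_{K\to\infty}\E[\zeta\,v_K(T,X_s)].$$

The functions $v_K$ do not depend on the law chosen. So if two such laws give the same distribution to $(X_{s_1},\dots,X_{s_l})$, where $s_1<\dots<s_l$, they give the same distribution to $(X_{s_1},\dots,X_{s_l},X_{s_l+T})$. Induction, starting from $s_1=0$, shows that their finite-dimensional distributions agree. The coordinates generate the Borel $\sigma$-field of $C(\R_+,\sX)$, so the laws are equal.
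\end{proof}

Existence is given by Lemma~\ref{exist}. In each of the positive results it therefore remains only to check (H1) or (H2).

\begin{lemma}\label{dinilem}
If $\omega_1\ge\omega_2\ge\cdots$ satisfy \eqref{dini}, and \eqref{amod} holds on $\sX$, then the series in {\rm(H1)} converges.
\end{lemma}

\begin{proof}
Let $d_l=\int_0^{2^{-l}}\omega_{2^l}(r)\,dr/r$. The terms of \eqref{dini} are nonincreasing, so $\sum_l2^ld_l<\infty$. By concavity, $\omega_{2^l}(2^{-l})\le d_l$. Lemma~\ref{ES}, applied to a row of $a$, gives
$$V_m(t)\le c\sum_{l\ge m}2^{l/2}\,\omega_{2^l}(\sqrt t\wedge2^{-l}).$$
Splitting the integral at $4^{-l}$ and $4^{-m}$, we find that
$$\int_0^1\frac{\omega_{2^l}(\sqrt t\wedge2^{-l})}{t(1+4^mt)}\,dt\le2d_l+(l-m)d_l\log4+d_l.$$
The series in (H1) is therefore at most
$$c\sum_l\sum_{m\le l}2^{(m+l)/2}(1+l-m)\,d_l\le c\sum_l2^ld_l<\infty.$$
\end{proof}

This proves the assertion about $\sL$ in Theorem~\ref{main}(a). For the other theorems, note that the substitution $t\mapsto4^{-m}t$ shows that the series in (H1) converges if
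\begin{equation}\label{power}
V_m(t)\le c\,(4^mt)^\eta\,2^{-\tau m}\qquad\hbox{for some }\eta\in(0,1)\hbox{ and }\tau>\tfrac12.
\end{equation}

\begin{lemma}\label{gammalem}
Suppose \eqref{adecay} holds with $\gamma>1$, and $U_m(t)\le c(4^mt)^\eta2^{-\tau m}$ for some $\eta\in(0,1)$ and $\tau>\frac12+\frac1{4\gamma-2}$. Then {\rm(H1)} holds.
\end{lemma}

\begin{proof}
The rows are continuous by \eqref{adecay} and dominated convergence. Also
$$V_m(t)^2\le2\sum_{l\ge1}\min(U_m(t)^2,\kappa^2l^{-2\gamma})\le2\int_0^\infty\min(U_m(t)^2,\kappa^2r^{-2\gamma})\,dr=c\,U_m(t)^{2-1/\gamma}.$$
The condition on $\tau$ says that $\tau(1-\frac1{2\gamma})>\frac12$, so a bound of the form \eqref{power} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{entry}(a) and (b)]
Let $0<\eta\le\al$ satisfy $\al+\beta-\eta>1/2$. Apply Lemma~\ref{ES} to a single entry, and use $(t\wedge k^{-2})^\al\le t^\eta k^{-2(\al-\eta)}$. This gives
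\begin{equation}\label{Ubound}
U_m(t)\le c\,(4^mt)^{\eta/2}\,2^{-m(\al+\beta-1/2)}.
\end{equation}
Part (a) follows from Lemma~\ref{gammalem}.

In (b) we have $\beta>1/2$, so we may take $\eta=\al$ in \eqref{Ubound}. Then $U_m(t)\le ct^{\al/2}2^{m(1/2-\beta)}$. As $\al>1/2$, the series in (H2) is at most
$$c\sum_m\sum_{n\ge m}2^{(m+n)/2}\,2^{-n\al}\,2^{m(1/2-\beta)}\le c\sum_m2^{m(3/2-\al-\beta)}<\infty.$$
\end{proof}

\section{SPDEs}\label{S:spde}

Let $A$ be admissible, take $\sX=C[0,1]$, and define $\lam_k$ and $a$ by \eqref{adef}. The operator $a(u)$ is multiplication by $A(u)^2$, so \eqref{ell} holds. Since $|e_i(x)|\le\sqrt2$,
\begin{equation}\label{rows}
|a(u)e_i-a(v)e_i|=\norm{(A(u)^2-A(v)^2)e_i}_2\le c\norm{A(u)-A(v)}_2.
\end{equation}
In particular, the rows of $a$ are continuous on $\sX$.

\begin{lemma}\label{equiv}
The laws of solutions of \eqref{spde} are exactly the laws on $C(\R_+,C[0,1])$ under which \eqref{ito} holds with $\Gamma(t)=a(X_t)$.
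\end{lemma}

\begin{proof}
Taking $\vp=e_k$ in \eqref{weak} gives \eqref{ito}. The converse is the standard construction used in \cite[Appendix~B]{BP}. Write $u_t$ for $X_t$. For $\vp\in L^2[0,1]$ the series $M_t(\vp)=\sum_k\angel{\vp,e_k}M^k_t$ converges in $L^2$ to a continuous martingale with quadratic variation $\int_0^t\norm{A(u_s)\vp}_2^2\,ds$. Thus $M$ is a continuous orthogonal martingale measure, and $dW=A(u_s)(x)^{-1}dM$ defines a white noise; see \cite[Chapter~2]{Walsh}. For $\vp$ as in \eqref{weak} we have $\frac12\angel{\vp'',e_k}=-\lam_k\angel{\vp,e_k}$. Multiplying \eqref{ito} by $\angel{\vp,e_k}$ and summing over $k$ gives \eqref{weak}.
\end{proof}

By this lemma, Theorem~\ref{crit} and Lemma~\ref{exist}, equation \eqref{spde} is well posed whenever (H1) holds.

\begin{proof}[Proof of Theorem~\ref{main}(a) for \eqref{spde}]
By \eqref{rows}, condition \eqref{Amod} implies \eqref{amod} on $\sX$ with the moduli $c\,\omega_k$. Apply Lemma~\ref{dinilem}.
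\end{proof}

\begin{proof}[Proof of Theorem~\ref{wass}(a) and (b)]
Choose $\beta'\in(0,\ol\beta)$ so that the assumed strict inequality still holds with $\beta'$ in place of $\ol\beta$. On the circle, $C^{\ol\beta}$ embeds in the Sobolev space $H^{\beta'}$. So \eqref{Awass} and \eqref{rows} give
\begin{equation}\label{sob}
|a(x)e_i-a(y)e_i|\le c\Big(\sum_kk^{-2\beta'}(x_k-y_k)^2\Big)^{\al/2}.
\end{equation}
For (a), compare $a(y+G)$ with $a(y)$. Jensen's inequality and $t\wedge k^{-2}\le t^{1/4}k^{-3/2}$ show that
$$V_m(t)\le c\Big(\sum_{k\ge2^m}k^{-2\beta'}(t\wedge k^{-2})\Big)^{\al/2}\le c\,(4^mt)^{\al/8}\,2^{-m\al(\beta'+1/2)},$$
which is \eqref{power}.

For (b), write $G\in\sG_m(t)$ as $G_k=\sigma_k\xi_k$ with $\xi$ standard normal. Then $k^{-\beta'}\sigma_k\le2^{-m\beta'}\sqrt t$ for all $k$. By \eqref{sob} and Lemma~\ref{conc},
$$U_m(t)\le c\,(2^{-m\beta'}\sqrt t)^\al=c\,(4^mt)^{\al/2}\,2^{-m\al(\beta'+1)}.$$
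The product $e_ie_j$ is a combination of $e_{|i-j|+1}$ and $e_{i+j-1}$ with bounded coefficients, so \eqref{Adecay} implies \eqref{adecay}. Lemma~\ref{gammalem} completes the proof.
\end{proof}

\section{Counterexamples}\label{S:counter}

Let $\sI$ be the class of continuous $\ell^2$-valued processes which start at $0$ and satisfy \eqref{ito} for some predictable $\Gamma$ with $0\le\Gamma(t)\le2I$. Let $Z\in\sI$ be the Ornstein--Uhlenbeck process, for which $\Gamma\equiv I$.

A \emph{weight} is a finitely supported symmetric array $r=(r_{ij})$ of nonnegative numbers with sum $1$. Write $|r|^2=\sum r_{ij}^2$ and $\mu_{ij}=\lam_i+\lam_j$. For $X\in\sI$ define
$$Q_r(x)=\sum_{i,j}r_{ij}\mu_{ij}x_ix_j,\qquad \Sigma_r(t)=\sum_{i,j}r_{ij}\int_0^t\mu_{ij}e^{-\mu_{ij}s}\,\Gamma_{ij}(t-s)\,ds,$$
and $N_r(t)=Q_r(X_t)-\Sigma_r(t)$. The first lemma says that $Q_r(X_t)$ is a good estimate of $\Sigma_r(t)$, which is an average of recent values of $\Gamma$.

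\begin{lemma}\label{lln}
Let $m\ge1$, $p\ge2$ and $\eps\in(0,1)$. Let $w$ be a vector supported in $B_m$, and $r$ a weight supported in $B_m\times B_m$.

\noindent{\rm(a)} For $X\in\sI$ and $t\le1$,
$$\norm{\angel{w,X_t}}_{L^p}\le c\,2^{-m}|w|,\qquad\norm{N_r(t)}_{L^p}\le c\,|r|.$$

\noindent{\rm(b)} For $X=Z$,
$$\Big\Vert\sup_{t\le1}|\angel{w,Z_t}|\Big\Vert_{L^p}\le c\,2^{\eps m}2^{-m}|w|,\qquad\Big\Vert\sup_{t\le1}|N_r(t)|\Big\Vert_{L^p}\le c\,2^{\eps m}|r|.$$
The constants depend only on $p$, $\eps$ and $\kappa_\lam$.
\end{lemma}

\begin{proof}
(a) On $B_m$ the $\lam_k$ are comparable to $4^m$. The first bound is Burkholder's inequality for $\angel{w,X_t}=\sum_k\int_0^tw_ke^{-\lam_k(t-s)}dM^k_s$. By It\^o's product formula,
$$N_r(t)=2\sum_i\int_0^t\angel{w^i(t-s),X_s}\,dM^i_s,\qquad w^i_j(s)=r_{ij}\mu_{ij}e^{-\mu_{ij}s}.$$
The inequalities of Burkholder and Minkowski, together with the first bound, give
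$$\norm{N_r(t)}_{L^p}^2\le c\,4^{-m}\sum_i\int_0^\infty|w^i(s)|^2\,ds\le c\,4^{-m}\sum_{i,j}r_{ij}^2\mu_{ij}\le c\,|r|^2.$$

(b) The coordinates of $Z$ are independent and $\norm{\angel{w,Z_t-Z_s}}_{L^p}\le c|w||t-s|^{1/2}$. Here $\Sigma_r(t)=\E Q_r(Z_t)$, and so
$$\norm{N_r(t)-N_r(s)}_{L^p}\le2\sum_{i,j}r_{ij}\mu_{ij}\norm{Z^i_tZ^j_t-Z^i_sZ^j_s}_{L^p}\le c\,2^m|t-s|^{1/2}.$$
Also $|r|\ge2^{-m}$ by Cauchy--Schwarz. Let $\xi_t$ be either $2^m\angel{w,Z_t}/|w|$ or $N_r(t)/|r|$. Then $\xi_0=0$ and, using (a),
$$\norm{\xi_t-\xi_s}_{L^p}\le c\min(1,4^m|t-s|^{1/2})\le c\,2^{\eps m}|t-s|^{\eps/4}.$$
We may assume $p>4/\eps$, and then Kolmogorov's criterion gives the result.
\end{proof}

All three counterexamples come from the following construction. Let $\chi(z)=\min(1,(4z-1)^+)$. This function is $0$ for $z\le1/4$ and $1$ for $z\ge1/2$.

\begin{proposition}\label{cascade}
Let $\vartheta>0$ and $\delta_n=2^{-\vartheta n}$. Let $P_n$ be symmetric matrices with entries in $\{0,1\}$ whose operator norms satisfy $\sum_n\delta_n\norm{P_n}<\infty$. Suppose that for all large $n$ we have a weight $r^n$ and a continuous $S_n:\ell^2\to\R$ such that:
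\begin{enumerate}
\item[\rm(i)] $r^n_{ij}>0$ only if $i,j\ge2^n$ and $(P_{n+1})_{ij}=1$;
\item[\rm(ii)] $\P(S_n(X_t)<\Sigma_{r^n}(t)-\delta_{n+1}/8)\le8^{-n}$ for all $X\in\sI$ and $t\le1$;
\item[\rm(iii)] $\P(S_n(Z_t)>\Sigma_{r^n}(t)+\delta_{n+1}/8\hbox{ for some }t\le1)\le8^{-n}$, where $\Sigma_{r^n}$ is formed from $Z$.
\end{enumerate}
Put $\phi_n=\chi((S_n-\tr r^n)/\delta_{n+1})$. Then for all large $n_0$ the coefficient
\begin{equation}\label{acasc}
a(x)=I+\sum_{n\ge n_0}\delta_n\phi_n(x)P_n
\end{equation}
is admissible, and its martingale problem started at $0$ has at least two solutions.
\end{proposition}

\begin{proof}
Take $n_0\ge1$ so large that $\sum_{n\ge n_0}\delta_n\norm{P_n}\le1/2$ and that, for $n\ge n_0$, (i)--(iii) hold and
\begin{equation}\label{tail}
\exp(-\mu_{ij}2^{-n-1})\le\delta_{n+1}/16\qquad\hbox{for }i,j\ge2^n.
\end{equation}
The series \eqref{acasc} converges uniformly, so $a$ is admissible.

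\emph{The first solution.} For $Z$ we have $\Sigma_{r^n}(t)\le\tr r^n$. By (iii), with probability at least $3/4$ we have $\phi_n(Z_t)=0$ for all $n\ge n_0$ and $t\le1$. On this event the Euler approximations \eqref{euler}, driven by the same noise as $Z$, coincide with $Z$ on $[0,1]$. By Lemma~\ref{exist} they have a limit point $\P_0$ which solves the martingale problem. Since $\{\phi_{n_0}=0\}$ is closed,
\begin{equation}\label{off}
\P_0(\phi_{n_0}(X_1)=0)\ge3/4.
\end{equation}

\emph{The second solution.} For $J>n_0$ let $X$ solve the martingale problem started at $0$ with coefficient
$$a^{(J)}=I+\sum_{n_0\le n<J}\delta_n\phi_nP_n+\delta_JP_J.$$
Then $X\in\sI$. Write $\psi_n(t)=\phi_n(X_t)$ for $n<J$ and $\psi_J\equiv1$, and put
$$\pi_n=\sup_{2^{-n}\le t\le1}\P(\psi_n(t)<1).$$

Fix $n_0\le n<J$ and $t\in[2^{-n},1]$. All the matrices have nonnegative entries, so by (i) we have $\Gamma_{ij}(s)\ge1_{(i=j)}+\delta_{n+1}\psi_{n+1}(s)$ on the support of $r^n$. Define
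$$\Theta=\sum_{i,j}r^n_{ij}\int_0^{2^{-n-1}}\mu_{ij}e^{-\mu_{ij}s}\,(1-\psi_{n+1}(t-s))\,ds.$$
Since $t-s\ge2^{-n-1}$ in this integral, $\E\Theta\le\pi_{n+1}$. By \eqref{tail},
$$\Sigma_{r^n}(t)\ge\Big(1-\frac{\delta_{n+1}}{16}\Big)(\tr r^n+\delta_{n+1})-\delta_{n+1}\Theta\ge\tr r^n+\delta_{n+1}\big(\tfrac78-\Theta\big).$$
If $\Theta\le1/4$ and the event in (ii) does not occur, it follows that $\psi_n(t)=1$. Hence $\pi_n\le4\pi_{n+1}+8^{-n}$. Since $\pi_J=0$,
$$\pi_{n_0}\le\sum_{n\ge n_0}4^{n-n_0}8^{-n}=2\cdot8^{-n_0}\le1/4.$$

As $J\to\infty$, $a^{(J)}\to a$ uniformly. Lemma~\ref{exist} gives a limit point $\P_1$ which solves the martingale problem for $a$. Since $\{\phi_{n_0}=1\}$ is closed, $\P_1(\phi_{n_0}(X_1)=1)\ge3/4$. By \eqref{off}, $\P_1\ne\P_0$.
\end{proof}

When all $P_n=I$, the coefficient \eqref{acasc} is $gI$ with $g$ continuous and $1\le g\le2$. If the $\lam_k$ are as in \eqref{adef}, Lemmas~\ref{exist}(a) and~\ref{equiv} turn $\P_0$ and $\P_1$ into solutions of \eqref{spde} with $A(u)\equiv\sqrt{g(u)}$ and $u_0=0$. This $A$ is admissible, and $\norm{A(u)-A(v)}_2\le|g(u)-g(v)|$. For the statements about \eqref{spde} it is therefore enough to check the regularity of $g$.

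\begin{proof}[Proof of Theorem~\ref{main}(b)]
Take $\vartheta=1$ and $P_n=I$. Let $v_m=2^m\omega_{2^{m+1}}(2^{-m-1})$. The sequence $\omega_k(1/k)$ is nonincreasing and not summable, so $\sum_mv_m=\infty$. Choose disjoint finite sets $J_n$ of integers with
$$\min J_n\ge6n,\qquad L_n\equiv\sum_{m\in J_n}v_m\ge n\,32^n.$$
Let $r^n$ be the diagonal weight with $r^n_{kk}=2^{-m}v_m/L_n$ for $k\in B_m$, $m\in J_n$, and set
$$S_n(x)=\sum_kr^n_{kk}\min(2\lam_kx_k^2,\,32^n).$$

Condition (i) is clear. The weight $r^n$ is a convex combination of the uniform diagonal weights on the blocks $B_m$, $m\in J_n$, and these have norm $2^{-m/2}$. By Lemma~\ref{lln} with $p=4$ and $\eps=1/6$, the $L^4$ norm of $N_{r^n}(t)$ is at most $c4^{-n}$. For $X=Z$ the same holds for $\sup_{t\le1}|N_{r^n}(t)|$. Moreover $S_n\le Q_{r^n}$, and for $X\in\sI$,
$$\E[Q_{r^n}(X_t)-S_n(X_t)]\le32^{-n}\sum_kr^n_{kk}\,\E[(2\lam_k)^2(X^k_t)^4]\le c\,32^{-n}.$$
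By Markov's inequality the probabilities in (ii) and (iii) are at most $c16^{-n}$. So Proposition~\ref{cascade} applies, with $g=1+\sum_{n\ge n_0}2^{-n}\phi_n$.

It remains to check \eqref{amod}. A given coordinate $x_k$ occurs in at most one $S_n$, and then $r^n_{kk}\le\omega_k(1/k)/L_n$. Since $\chi$ is $4$-Lipschitz,
$$|g(x+he_k)-g(x)|\le8|S_n(x+he_k)-S_n(x)|\le\frac{c\,32^n}{L_n}\,\omega_k(1/k)\min(1,k|h|)\le\frac cn\,\omega_k(|h|).$$
The last step uses that $\omega_k$ is concave and nondecreasing. Take $n_0\ge c$.
\end{proof}

In the remaining two examples $S_n$ is an extension of $Q_{r^n}$ from a set of typical points. Fix $\zeta>1$ and $\eps\in(0,1)$, and write $m=\lceil\zeta n\rceil$. Suppose $r^n$ is supported in $B_m\times B_m$ and
\begin{equation}\label{snr}
|r^n|\le2^{-\vartheta'n}\qquad\hbox{for some }\vartheta'>\vartheta.
\end{equation}
Given a set $\sW_n$ of at most $c2^m$ vectors supported in $B_m$, let
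$$T_n=\{x:|\angel{w,x}|\le2^{-(1-\eps)m}|w|\hbox{ for all }w\in\sW_n\}.$$
Apply Lemma~\ref{lln} with a sufficiently small number in place of $\eps$ and with $p$ large. Markov's inequality and a union bound show that, for large $n$, the event
$$\{X_t\notin T_n\}\cup\{|N_{r^n}(t)|>\delta_{n+1}/8\}$$
has probability at most $8^{-n}$. For $X=Z$ the same is true of its union over $t\le1$. Thus (ii) and (iii) hold for any $S_n$ which equals $Q_{r^n}$ on $T_n$.

Suppose further that $|Q_{r^n}(x)-Q_{r^n}(y)|\le d(x,y)$ on $T_n$, where $d$ is a continuous pseudometric on $\ell^2$. We then use McShane's extension \cite{McS},
\begin{equation}\label{mcs}
S_n(x)=\inf_{y\in T_n}[Q_{r^n}(y)+d(x,y)].
\end{equation}
It equals $Q_{r^n}$ on $T_n$ and satisfies $|S_n(x)-S_n(y)|\le d(x,y)$ everywhere.

\begin{proof}[Proof of Theorem~\ref{entry}(c)]
Choose $\zeta>2\gamma-1$ and $\eps\in(0,1)$ with $\al+\beta+2\eps\le1+1/(2\zeta)$. Take $\vartheta=\gamma$, and let $(P_n)_{ij}=1$ exactly when $2^n\le|i-j|<2^{n+1}$. Then $\norm{P_n}\le2^{n+1}$, so $\sum_n\delta_n\norm{P_n}<\infty$.

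Let $r^n$ be uniform on the pairs in $B_m\times B_m$ with $(P_{n+1})_{ij}=1$. For large $n$ we have $m\ge n+3$, so there are at least $2^{m+n}$ such pairs. Thus (i) holds, and \eqref{snr} holds with $\vartheta'=(\zeta+1)/2$.

For $k\in B_m$ define $w^k$ by $w^k_j=r^n_{kj}\mu_{kj}$. It has at most $2^{n+2}$ nonzero entries, each at most $c2^{m-n}$, so $|w^k|\le c2^{m-n/2}$. Let $\sW_n=\{e_k,w^k:k\in B_m\}$. For $x,y\in T_n$,
\begin{align*}
|Q_{r^n}(x)-Q_{r^n}(y)|&=\Big|\sum_{k\in B_m}(x_k-y_k)\angel{w^k,x+y}\Big|\\
&\le c\,2^{\eps m-n/2}\,2^{-(1-\eps)(1-\al)m}\sum_{k\in B_m}|x_k-y_k|^\al\\
&\le c\sum_{k\in B_m}k^{-\beta}|x_k-y_k|^\al.
\end{align*}
The last line uses $n\ge(m-1)/\zeta$ and the choice of $\eps$. Take this line as $d(x,y)$ in \eqref{mcs}, and apply Proposition~\ref{cascade}.

The coefficient \eqref{acasc} is Toeplitz. Each entry is either constant or equal to $2^{-\gamma n}\phi_n$, for the single $n$ with $2^n\le|i-j|<2^{n+1}$. This gives \eqref{adecay}. It also gives \eqref{ahold}, because $\delta_n|\phi_n(x)-\phi_n(y)|\le2^{\gamma+2}|S_n(x)-S_n(y)|$.
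\end{proof}

\begin{proof}[Proof of Theorem~\ref{wass}(c)]
The hypothesis says that $2\al(\ol\beta+\frac12)<1-\al$. Choose $\zeta>2$ and $\eps\in(0,1)$ such that
\begin{equation}\label{zeta}
\zeta\al(\ol\beta+\tfrac12+\eps)<1-\al.
\end{equation}
Take $\vartheta=1$ and $P_n=I$, and let $r^n$ be the uniform diagonal weight on $B_m$. Then (i) holds, and \eqref{snr} holds with $\vartheta'=\zeta/2$. We have
$$Q_{r^n}(x)-Q_{r^n}(y)=\angel{x-y,\vp_x+\vp_y},\qquad\vp_x=2^{-m}\sum_{k\in B_m}2\lam_kx_ke_k.$$
For $z\in[0,1]$ we can write $\vp_x(z)=\angel{w^z,x}$ with $|w^z|\le c2^{3m/2}$. Let $\sW_n$ consist of the $w^z$ for which $z$ is a multiple of $2^{-m-3}$.

The cosine polynomial $\vp_x$ has degree less than $2^{m+1}$. By Bernstein's inequality, $\norm{\vp_x}_\infty$ is at most twice the maximum of $|\vp_x|$ on this grid, and $\norm{\vp_x}_{C^{\ol\beta}}\le c2^{m\ol\beta}\norm{\vp_x}_\infty$. So for $x\in T_n$,
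$$\norm{\vp_x}_{C^{\ol\beta}}\le L_n\equiv c\,2^{m(\ol\beta+1/2+\eps)}.$$
We may therefore take $d=2L_nd_{\ol\beta}$ in \eqref{mcs}. The function $g=1+\sum_{n\ge n_0}2^{-n}\phi_n$ given by Proposition~\ref{cascade} satisfies
$$|g(u)-g(v)|\le\sum_n\min(2^{-n},16L_nd_{\ol\beta}(u,v))\le c\,d_{\ol\beta}(u,v)^\al\sum_n2^{-n(1-\al)}L_n^\al.$$
The last series converges by \eqref{zeta}.
\end{proof}

\appendix

\section{Proof of existence}

The following compactness argument is standard; compare \cite[Section~4]{ABGP} and \cite[Appendix~B]{BP}. When $\sX=C[0,1]$ we take the $\lam_k$ from \eqref{adef}.

\begin{lemma}\label{exist}
Let $x\in\sX$ and $\Lambda<\infty$. Let $a$ satisfy \eqref{ell} and have continuous entries on $\sX$.

\noindent{\rm(a)} Every process which starts at $x$ and satisfies \eqref{ito} with $0\le\Gamma\le\Lambda I$ has paths in $C(\R_+,\sX)$ almost surely. The laws of all such processes form a tight family.

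\noindent{\rm(b)} Let $X^{(l)}$ be such processes, and suppose $\Gamma^{(l)}_{ij}(t)-a_{ij}(X^{(l)}_t)\to0$ in probability for all $i,j,t$. Then every limit point of their laws solves the martingale problem for $\sL$.

\noindent{\rm(c)} Let $W$ be a sequence of independent Brownian motions. The Euler approximations
\begin{equation}\label{euler}
dX^{(l),k}_t=-\lam_kX^{(l),k}_t\,dt+\big(a(X^{(l)}_{\lfloor lt\rfloor/l})^{1/2}\,dW_t\big)_k,\qquad X^{(l)}_0=x,
\end{equation}
satisfy the hypothesis of {\rm(b)}. In particular, a solution exists.
\end{lemma}

\begin{proof}
(a) The path $(e^{-\lam_kt}x_k)_{k\ge1}$ is continuous in $\sX$. Subtracting it leaves $\wt X^k_t=\int_0^te^{-\lam_k(t-s)}dM^k_s$. For deterministic $w$, Burkholder's inequality gives
\begin{equation}\label{bdg}
\Big\Vert\sum_k\int_0^tw_k(s)\,dM^k_s\Big\Vert_{L^p}^2\le c\int_0^t|w(s)|^2\,ds,\qquad p\ge2.
\end{equation}
Let $s,t$ range over a bounded interval. Then $\norm{\wt X^k_t-\wt X^k_s}_{L^p}^2\le c(|t-s|\wedge k^{-2})$, and hence
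$$\Big\Vert\sum_kk^{1/2}(\wt X^k_t-\wt X^k_s)^2\Big\Vert_{L^{p/2}}\le c|t-s|^{1/4}.$$
Kolmogorov's criterion bounds a H\"older norm of $\wt X$ in a space compactly embedded in $\ell^2$. This proves (a) for $\sX=\ell^2$.

For $\sX=C[0,1]$, put $\wt u(y,t)=\sum_k\wt X^k_te_k(y)$. By \eqref{bdg},
$$\norm{\wt u(y,t)-\wt u(z,s)}_{L^p}^2\le c\sum_k\big[(|t-s|+|y-z|^2)\wedge k^{-2}\big]\le c\,(|t-s|^{1/2}+|y-z|),$$
and Kolmogorov's criterion applies again.

(b) The $M^k$ are continuous functionals of the path, with moments bounded uniformly in $l$. The $a_{ij}$ are bounded and continuous. So the martingale property of $M^k$, and that of $M^iM^j-\int_0^\cdot\Gamma^{(l)}_{ij}(s)\,ds$, pass to the limit, with $a_{ij}(X_s)$ in place of $\Gamma^{(l)}_{ij}(s)$.

(c) Equation \eqref{euler} is solved explicitly on successive intervals of length $1/l$, and (a) applies to it. Tightness and the continuity of $a_{ij}$ imply that $a_{ij}(X^{(l)}_{\lfloor lt\rfloor/l})-a_{ij}(X^{(l)}_t)\to0$ in probability.
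\end{proof}

\end{document}
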